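\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathscr P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{{\sf 1}}
\newcommand{\un}{\underline}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title[Minuscule meta Kazhdan--Lusztig combinatorics]{Minuscule meta Kazhdan--Lusztig combinatorics: an integral presentation of the Hecke category for all Hermitian symmetric pairs}
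\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the anti-spherical Hecke category of every Hermitian symmetric pair by quiver and relations, over an arbitrary commutative ring and together with its equivariant deformation. The presentation is phrased in terms of orthogonal roots. It also holds for the minuscule elements of any simply-laced Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

Anti-spherical Kazhdan--Lusztig polynomials record the graded ranks of morphism spaces in a Hecke category. For Hermitian symmetric pairs they can be computed from cup diagrams \cite{BDF+25}, or from the sets of orthogonal roots used by Enright and Shelton \cite{ES87}. This raises a question: does the same combinatorics determine the composition of morphisms, by a rule which is independent of the type and of the ground ring?

Explicit presentations are known for two families. Bowman, De Visscher, Hazi and Stroppel treat the Grassmannians of type $A$ \cite{BDHS23}. Mills treats $(D_n,A_{n-1})$, over integral domains containing $\sqrt{-1}$ \cite{Mil26a}, and identifies the result with the type $D$ arc algebra \cite{Mil26b}. For the same two families there are quiver descriptions of perverse sheaves \cite{Bra02} and of arc algebras \cite{BW22,Gri26}. For general Hermitian symmetric pairs, Koszulity over a field is proved in \cite{BDHN25}, which gives the existence of a quadratic presentation but not its relations. The doubly-laced pairs have two integral Cartan matrices, and \cite{BDHN25} concerns the minuscule one. Baine \cite{Bai24} showed that the cominuscule one behaves differently in characteristic $2$. He computed its $2$-Kazhdan--Lusztig basis and, for the Lagrangian Grassmannian, the degree zero endomorphism algebras of the indecomposable objects.

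We answer the question for all of these cases, and for a class of examples in infinite Coxeter groups. Let $\HH_\PP$ be the endomorphism algebra of the sum of the Bott--Samelson objects indexed by a set $\PP$ of minimal coset representatives. We keep the leftmost barbell as a parameter $t$ of degree $2$; the cyclotomic quotient of \cite{BDHN25,BDHS23,Mil26a} is the case $t=0$. We put $\OO=\ZZ$ in simply-laced types. Otherwise we put $\OO=\ZZ[m,2/m]$, where $-m$ and $-2/m$ are the Cartan entries on the double bond.

\begin{thmA}
Suppose that either
\begin{itemize}
\item $(W,P)$ is any Hermitian symmetric pair and $\PP={}^PW$; or
\item $W$ is any simply-laced Coxeter group, $P$ is a maximal parabolic subgroup, and $\PP\subseteq{}^PW$ is a finite Bruhat ideal of minuscule elements.
\end{itemize}
Then the $\OO[t]$-algebra $\HH_\PP$ is generated by idempotents and by the light leaves attached to single cups, subject to the relations \eqref{idem}--\eqref{adj} and their duals. The presentation remains valid over every commutative $\OO[t]$-algebra. In simply-laced types it is quadratic at $t=0$, and over a field it is then the presentation by Ext-quiver and relations.
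\end{thmA}

For $(D_n,A_{n-1})$ and $t=0$ this is \cite[Theorem A]{Mil26a}, with no hypothesis on the ring. The new finite cases are the quadrics, the Lagrangian Grassmannians and the two exceptional pairs. The second bullet includes the Bruhat intervals attached to all connected $d$-complete posets \cite{Pro99,Ste01}. Quadraticity can fail in doubly-laced types (Remark \ref{sharp}). We do not treat multiply-laced pairs outside the Hermitian list.

The proof does not use the contraction maps of \cite{BDHN25,BDHS23,Mil26a}. We show instead that every cup behaves like a simple reflection, both combinatorially and in the Hecke category. This determines the action of the generators on the deformed cell modules, where relations can be checked one scalar at a time. The method also gives the following.

\begin{thmB}
In the simply-laced cases of Theorem A, every cell module has a linear projective resolution over $\ZZ[t]$. Over any field, at $t=0$, the algebra $\HH_\PP$ is Koszul, and the submodule lattices of its cell modules are given by an explicit rule independent of the characteristic.
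\end{thmB}

Koszulity was known for Hermitian symmetric pairs \cite{BDHN25}, and the submodule lattices for the two families above are in \cite{BDHS23,Mil26a}.

\subsection{Structure of this paper}
Section \ref{sec:KL} attaches a cube of weights to each minuscule element. Section \ref{sec:cups} studies its edges, which we call cups. Section \ref{sec:Hecke} fixes our conventions for the Hecke category. In Section \ref{sec:gens} we multiply light leaves and state the presentation precisely. Section \ref{sec:faces} studies the modules attached to faces of the cubes, and Section \ref{sec:proof} proves Theorem A. Theorem B is proved in Section \ref{sec:cell}.

\section{Minuscule Kazhdan--Lusztig combinatorics}\label{sec:KL}

\subsection{Cosets and weights}
Let $(W,S)$ be the Weyl group of a Kac--Moody root system with simple roots $\alpha_s$ and invariant form $(\,,)$. All roots considered are real. We write $|\xi|^2=(\xi,\xi)$ and $\pr\xi\beta=2(\xi,\beta)/|\beta|^2$. Fix $r\in S$, with fundamental weight $\omega$, and let $P=\langle S\setminus\{r\}\rangle$. We work in one of three settings.
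\begin{itemize}
\item[(S)] The root system is simply-laced, possibly infinite, and $r$ is arbitrary. All roots have $|\beta|^2=2$ and are called short.
\item[(B)] The root system is $B_n$, $n\geq2$, and $\omega$ is the spin weight.
\item[(C)] The root system is $C_n$, $n\geq 2$, and $\omega$ is the highest weight of the natural module.
\end{itemize}
Settings (B) and (C) give the Coxeter pairs usually written $(C_n,A_{n-1})$ and $(B_n,B_{n-1})$, respectively. The root system only organises the combinatorics. The Cartan matrix of the Hecke category will be chosen separately.

We identify $x\in{}^PW$ with the weight $x^{-1}\omega$. The Bruhat order is then generated by the relations $s_\beta\mu<\mu$ for $\beta>0$ with $(\mu,\beta)<0$. Thus $\omega$ is minimal, and adding positive roots moves a weight \emph{down}. We call $s$ a {\sf descent} of $\mu$ if $s\mu<\mu$.

A weight $\mu\in W\omega$ is {\sf minuscule} if $\pr\mu\beta\geq-1$ for every positive root $\beta$. These weights correspond to Peterson's $\omega$-minuscule elements \cite{Pro99,Ste01}. For a Hermitian symmetric pair every weight in $W\omega$ is minuscule. The next lemma is standard.

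\begin{lem}\label{basic}
\textup{(a)} The minuscule weights form a Bruhat ideal.

\textup{(b)} The descents of a minuscule weight commute, and its reduced words are related by commutations.

\textup{(c)} If $\la\neq\la'$ lie in $W\omega$, then $|\la-\la'|^2>0$.
\end{lem}

\begin{proof}
(a) Let $\mu$ be minuscule, let $s_\beta\mu=\mu+\beta<\mu$, and let $\rho>0$. If $s_\beta\rho>0$, then $\pr{s_\beta\mu}\rho=\pr\mu{s_\beta\rho}\geq-1$. Otherwise $(\beta,\rho)>0$, and so $\pr{\mu+\beta}\rho\geq0$.

(b) Non-commuting descents $s,s'$ would give $\pr{s\mu}{\alpha_{s'}}\leq-2$, contrary to (a). A reduced word which admits a longer braid move has a prefix with two such descents.

(c) We may assume $\la=\omega$. Then $\xi=\omega-\la'$ is a sum of simple roots involving $\alpha_r$, and $|\la'|^2=|\omega|^2$ gives $|\xi|^2=2(\omega,\xi)>0$.
\end{proof}

\subsection{Cubes}
For a set of roots $T$ we write $\mu+T$ for $\mu+\sum_{\beta\in T}\beta$.

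\begin{defn}
Let $\mu\in W\omega$, and let $\Sigma$ be a set of pairwise orthogonal positive roots $\beta$ with $\pr\mu\beta=-1$. We call $\{\mu+T\mid T\subseteq\Sigma\}$ the {\sf cube} with apex $\mu$ and edges $\Sigma$. For a root $\ga$ and $X\subseteq W\omega$ we put
\[E_\ga X=\{\la,\ s_\ga\la\mid \la\in X,\ (\la,\ga)\neq0\}.\]
\end{defn}

A cube determines its edges. For $\beta\in\Sigma$, the pairing $\pr{\mu+T}\beta$ is $1$ if $\beta\in T$ and $-1$ otherwise. The operators $E_\ga$ attached to orthogonal roots commute.

\begin{lem}\label{surgery}
Let $X$ be a cube with apex $\mu$ and edges $\Sigma$. Let $\ga$ be a positive root with $\pr\mu\ga=1$ and $|\pr\la\ga|\leq1$ for all $\la\in X$. Put $\nu=\mu-\ga$ and $J=\{\beta\in\Sigma\mid(\beta,\ga)\neq0\}$. Then the numbers $\pr\beta\ga$, $\beta\in J$, are negative, with sum at least $-2$. If the sum is $-2$, define
\[\ga^+=\ga+\textstyle\sum_{\beta\in J}\beta;\]
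otherwise $\ga^+$ does not exist and is omitted from what follows.

The set $E_\ga X$ is the cube with apex $\nu$ and edges $(\Sigma\setminus J)\sqcup\{\ga,\ga^+\}$. Its point $\nu+T$ lies in $X$ if and only if $T$ contains exactly one of $\ga,\ga^+$. In particular, $X$ contains no pair $\la\neq s_\ga\la$.
\end{lem}

\begin{proof}
The first assertion follows by pairing $\mu+\beta$ and $\mu+J$ with $\ga^\vee$. Hence the points of $X$ not orthogonal to $\ga$ are
\[\mu+T=\nu+\ga+T\quad\text{and, if $\ga^+$ exists,}\quad \mu+J+T=\nu+\ga^++T\qquad(T\subseteq\Sigma\setminus J).\]
Their reflections are $\nu+T$ and $\nu+\ga+\ga^++T$. The proposed edges are pairwise orthogonal, so it remains to show that $\ga^+$ is a root with $\pr\nu{(\ga^+)}=-1$.

Lemma \ref{basic}(c) gives $0<|\ga^+|^2=\sum_{\beta\in J}|\beta|^2-|\ga|^2$. Since $|\beta|^2=2|\ga|^2/(|J|\cdot|\pr\ga\beta|)$ for $\beta\in J$, some $\pi\in J$ has $\pr\ga\pi=-1$. For any such $\pi$ we have
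\begin{equation}\label{root}
\ga^+=s_\pi\ga\ \text{ if }J=\{\pi\},\qquad \ga^+=s_\pi s_\ga\beta\ \text{ if }J=\{\beta,\pi\}.
\end{equation}
The value of the pairing follows from $|\nu+\ga^+|^2=|\nu|^2$.
\end{proof}

Let $s_1\cdots s_k$ be a reduced word for a minuscule weight $\nu$. Its {\sf anti-spherical subexpressions} are the sequences $\omega=\xi_0,\dots,\xi_k$ with $(\xi_{j-1},\alpha_{s_j})\neq0$ and $\xi_j\in\{\xi_{j-1},s_j\xi_{j-1}\}$. Their endpoints form the set
\[C(\nu)=E_{\alpha_{s_k}}\cdots E_{\alpha_{s_1}}\{\omega\}.\]
It consists of weights $\leq\nu$, and it is independent of the word by Lemma \ref{basic}(b).

\begin{prop}\label{cube}
The set $C(\nu)$ is a cube with apex $\nu$. Each of its points is the endpoint of exactly one anti-spherical subexpression.
\end{prop}

\begin{proof}
Put $\alpha=\alpha_{s_k}$. If $\la\in C(\nu+\alpha)$, then $\la$ and $s_\alpha\la$ are both $\leq\nu$, and hence minuscule. So $|\pr\la\alpha|\leq1$, and both claims follow from Lemma \ref{surgery} by induction on $k$.
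\end{proof}

\begin{defn}
The edges of $C(\nu)$ are the {\sf cups} of $\nu$, and $\un\nu$ is the set of cups. A cup $\ga$ is {\sf odd} or {\sf even} according to its height $\hgt\ga$. We put $d(\ga)=1$ or $0$, respectively.
\end{defn}

\section{Cup combinatorics}\label{sec:cups}

If $s$ is a descent of $\nu$, then $\alpha_s$ is a cup of $\nu$. We first show that all cups behave like these.

\begin{prop}\label{edge}
Let $\ga\in\un\nu$ and $\mu=\nu+\ga$. Then $C(\nu)=E_\ga C(\mu)$, and Lemma \ref{surgery} applies to $X=C(\mu)$.
\end{prop}

\begin{proof}
The second claim follows from the first, since $\ga^\vee$ takes only the values $\pm1$ on $C(\nu)$. We induct on the length of $\nu$. Choose a descent $s$ of $\nu$, and put $\alpha=\alpha_s$ and $\nu'=\nu+\alpha$. Let $K$ be the set of cups of $\nu'$ not orthogonal to $\alpha$. By Lemma \ref{surgery} there are three cases:
\begin{equation}\label{cases}
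(1)\ \ga=\alpha;\qquad(2)\ \ga\in\un{\nu'}\setminus K;\qquad(3)\ \ga=\alpha^+\text{ and }\mu=\nu'+K.
\end{equation}
Case (1) is the definition. In the other cases $\ga\perp\alpha$, so $s$ is a descent of $\mu$. In case (2), induction gives $C(\nu)=E_\alpha E_\ga C(\mu+\alpha)=E_\ga C(\mu)$.

Consider case (3). We apply the inductive hypothesis to the members of $K$ in turn, starting with one of greatest height. This gives $C(\nu')=\prod_{\beta\in K}E_\beta\,C(\mu)$. Both $C(\nu)$ and $E_\ga C(\mu)$ are unions of $\langle s_\alpha,s_\ga\rangle$-orbits.

An orbit in $C(\nu)$ contains $\nu'+T$ and $\nu'+T+K$ for some $T\subseteq\un{\nu'}\setminus K$. One of the points $\nu'+T+K'$, $K'\subseteq K$, lies in $C(\mu)$. That point is not orthogonal to $\alpha$, so $K'=\emptyset$ or $K'=K$. Hence the orbit lies in $E_\ga C(\mu)$.

Conversely, an orbit in $E_\ga C(\mu)$ contains some $\la\in C(\mu)$ with $\pr\la\alpha=-1$ and $(\la,\ga)\neq0$. Suppose that neither $\la$ nor $\la+\alpha$ lies in $C(\nu')$. Then $(\la,\beta)=0=(\la+\alpha,\beta')$ for some $\beta,\beta'\in K$, necessarily distinct. So $\pr{\beta'}\alpha=-1$ and $(\la,\ga)=(\la,\alpha)-(\beta',\alpha)=0$, a contradiction. Therefore $\la\in E_\alpha C(\nu')=C(\nu)$.
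\end{proof}

\begin{defn}
Let $\ga\in\un\nu$ and $\mu=\nu+\ga$. The members of the set $J\subseteq\un\mu$ of Lemma \ref{surgery} are {\sf adjacent} to $\ga$. The cup $\ga^+\in\un\nu$, if it exists, is the {\sf parent} of $\ga$ in $\nu$. Two distinct cups of $\nu$ {\sf commute} if neither is the parent of the other.
\end{defn}

A parent has greater height than its child. A condition such as $\ga^+\notin T$ is understood to hold when $\ga^+$ does not exist. We shall often use the formula
\begin{equation}\label{meet}
C(\nu)\cap C(\mu)=\{\la\in C(\mu)\mid(\la,\ga)\neq0\}=\{\nu+T\mid T\subseteq\un\nu,\ |T\cap\{\ga,\ga^+\}|=1\}.
\end{equation}

\begin{lem}\label{square}
If $\ga,\delta\in\un\nu$ commute, then $C(\nu+\ga)\cap C(\nu+\delta)\subseteq C(\nu)\cap C(\nu+\ga+\delta)$.
\end{lem}

\begin{proof}
Put $\kappa=\nu+\ga+\delta$, so that $C(\nu+\ga)=E_\delta C(\kappa)$ and $C(\nu+\delta)=E_\ga C(\kappa)$. A point $\xi$ of both sets is orthogonal to neither $\ga$ nor $\delta$, so $\xi\in C(\nu)$. If $\xi\notin C(\kappa)$, then $s_\ga\xi\in C(\kappa)$. In that case $C(\nu+\ga)$ contains both $\xi$ and $s_\ga\xi$, contrary to Lemma \ref{surgery}.
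\end{proof}

\begin{eg}\label{typeD}
In type $(D_n,A_{n-1})$, write $\vee$ for a coordinate $\frac12$ and $\wedge$ for $-\frac12$. Flipping an undecorated cup of \cite{Mil26a} on the vertices $i<j$ adds the root $\ve_j-\ve_i$, and flipping a decorated one adds $\ve_j+\ve_i$. These roots are our cups. A cup of breadth $b$ has height $2b-1$, and its parent is the smallest cup which covers or doubly covers it. Our terms ``adjacent'' and ``commute'' extend those of \cite{BDHS23,Mil26a}.
\end{eg}

\begin{eg}\label{typeB}
In setting (B), take simple roots $\ve_1$ and $\ve_{i+1}-\ve_i$, and write weights as in Example \ref{typeD}. Match the symbols $\vee\cdots\wedge$ as brackets. A matched pair $i<j$ gives a long odd cup $(i,j)=\ve_j-\ve_i$, and an unmatched $\wedge$ at $j$ gives a short cup $\ve_j$. Indeed, flipping $\ga$ changes the matching by replacing $\ga,\ga^+$ with $J$ as in the table below. This agrees with Lemma \ref{surgery}, so the description follows by induction on length.
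\[
\begin{array}{c|l|c|c}
\ga&\text{position in }\nu&J&\ga^+\\\hline
(i,j)&\text{directly inside }(h,l)&\{(h,i),(j,l)\}&(h,l)\\
(i,j)&\text{outermost, next short cup on the right is }\ve_l&\{\ve_i,(j,l)\}&\ve_l\\
\ve_j&\text{next short cup on the right is }\ve_l&\{(j,l)\}&\ve_l\\
(i,j)&\text{outermost, no short cup on the right}&\{\ve_i\}\text{ or }\{(h,i)\}&\text{none}\\
\ve_j&\text{no short cup on the right}&\emptyset&\text{none}
\end{array}
\]
\end{eg}

\begin{eg}\label{typeC}
In setting (C), the weights form a chain $\ve_1<\dots<\ve_n<-\ve_n<\dots<-\ve_1$. For $i>1$ the only cup of $\ve_i$ is $\ve_{i-1}-\ve_i$. The only cup of $-\ve_n$ is $2\ve_n$. For $i<n$ the cups of $-\ve_i$ are $\ve_i-\ve_{i+1}$ and its even parent $\ve_i+\ve_{i+1}$. We have $J=\un\mu$ if $\ga$ is simple, and $J=\emptyset$ otherwise.
\end{eg}

\begin{defn}\label{pairs}
Let $\ga\in\un\nu$, $\mu=\nu+\ga$, $\beta\in J$ and $\kappa=\mu+\beta$. The successive parents $\ga^+,\ga^{++},\dots$ are taken in $\nu$, and $\beta^+$ is taken in $\mu$. The pair $(\ga,\beta)$ is
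\begin{itemize}
\item {\sf null} if $\ga^+$ does not exist or $\beta^+\in J$;
\item {\sf exceptional} if it is not null, $\beta$ is long and $\ga^+$ is short;
\item {\sf ordinary} otherwise.
\end{itemize}
For a pair which is not null we put $\la=\nu+\ga^+=\mu+J$. Then either $J=\{\beta\}$ and $\la=\kappa$, or $J=\{\beta,\beta'\}$ and $\la=\kappa+\beta'$ with $\beta'\in\un\kappa$.
\end{defn}

In the next lemma, an equality of two parents includes the claim that one exists exactly when the other does.

\begin{lem}\label{local}
In setting \textup{(S)} all cups are odd and no pair is exceptional. Moreover:
\begin{itemize}
\item[(a)] If $\ga^+$ exists, then $J$ contains an odd cup $\pi$ with $\pr\ga\pi=-1$.
\item[(b)] For an ordinary pair, $J=\{\beta,\beta'\}$, the cups $\ga$ and $\beta'$ are odd, and $|\ga^+|=|\beta|\leq|\ga|=|\beta'|$.
\item[(c)] For an exceptional pair, $\beta$ is odd, and $\theta=\ga^+-\beta$ is a short cup of $\kappa$ whose parent in $\kappa$ is $\theta^+=\ga^{+++}$. If $\ga^{++}$ exists, it is short and has the parity of $\theta$. If $J=\{\beta,\beta'\}$, then $\beta'$ is short and $\ga$ is long and odd.
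\item[(d)] In settings \textup{(B)} and \textup{(C)}, if $\beta^+\notin J$ then $\beta^+=\ga^{++}$.
\end{itemize}
\end{lem}

\begin{proof}
In setting (S), if $\ga^+$ exists then $0<|\ga^+|^2=2|J|-2$, so $|J|=2$. By induction on length all cups are odd, and the claims follow.

In the other settings we read the claims from Examples \ref{typeB} and \ref{typeC}. In (B), the exceptional pairs are those with $\beta=(j,l)$ in the second and third rows, and $\theta=\ve_j$. In $\kappa$ the $\vee$ at $l$ is matched with the $\wedge$ of $\ga^{++}$, if there is one, so the next short cup after $\theta$ is $\ga^{+++}$. Consecutive short cups have opposite parities. In (C), the only exceptional pair has $\nu=-\ve_{n-1}$, $\beta=2\ve_n$ and $\theta=\ga$, and neither $\theta^+$ nor $\ga^{++}$ exists.
\end{proof}

\section{The diagrammatic Hecke category}\label{sec:Hecke}

Let $\OO=\ZZ$ in setting (S), and $\OO=\ZZ[m,2/m]\subset\mathbb Q(m)$ otherwise. Put $m_\beta=1$ for short roots and $m_\beta=m$ for long roots. We use the realisation of $W$ over $\OO$ whose polynomial ring is $R=\OO[a_s,z_s\mid s\in S]$, with simple roots $a_s$ and Demazure operators given by
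\[\partial_s(a_{s'})=m_{\alpha_{s'}}m_{\alpha_s}^{-1}\pr{\alpha_s}{\alpha_{s'}},\qquad \partial_s(z_{s'})=\delta_{s,s'}.\]
The variables $z_s$ serve only to ensure Demazure surjectivity. The rule $a_s=m_{\alpha_s}\alpha_s^\vee$ is $W$-equivariant, so we may regard $m_\beta\beta^\vee$ as an element of $R$ for every root $\beta$. The Cartan entries on the double bond are $-m$ and $-2/m$, which specialise to any two ring elements with product $2$. The minuscule and cominuscule categories of \cite{Bai24} correspond to $m=1$ and $m=2$.

Take the Elias--Williamson category of Soergel graphs for this realisation \cite{EW16}. We kill every morphism which factors through a word beginning with a generator of $P$. In the leftmost region we set $a_r=t$, and we set the other variables to zero. The result is a graded $\OO[t]$-linear category, a specialisation of the anti-spherical category of \cite{LW22}. It has a duality $*$ given by reflecting diagrams.

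For minuscule $\mu$, commutation moves canonically identify the Bott--Samelson objects of all reduced words for $\mu$. We denote this object by $B_\mu$ and its identity by $\one_\mu$.

\begin{defn}
For a finite non-empty Bruhat ideal $\PP$ of minuscule weights, we put $\HH=\HH_\PP=\operatorname{End}\big(\bigoplus_{\mu\in\PP}B_\mu\big)$.
\end{defn}

We shall use the one-colour calculus at the right-hand edge of a diagram. The object $B_s$ is a Frobenius algebra. Write $\eta\colon X\to XB_s$ and $\epsilon=\eta^*$ for the spots, so that $\epsilon\eta=\one_X\otimes a_s$. For $g\colon XB_s\to Y$ put
\[\widehat g=(g\otimes\one_s)(\one_X\otimes{\sf fork}^{ss}_s)\colon XB_s\to YB_s.\]
Then $\epsilon\widehat g=g$ and $(h\otimes\one_s)\widehat g=\widehat{hg}$. We call the morphisms $\widehat g$ {\sf $s$-linear}. They are exactly the maps of right $B_s$-comodules and, by the Frobenius relation, exactly the maps of right $B_s$-modules. Hence they include all $h\otimes\one_s$ and are closed under composition and $*$. An $s$-linear map $f$ is determined by $\epsilon f$, and also by $f\eta$. Polynomial forcing and circle annihilation give
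\begin{equation}\label{needle}
g^*g=\one_{XB_s}\otimes F\quad\Longrightarrow\quad \widehat g^{\,*}\,\widehat g=\one_{XB_s}\otimes\partial_s(F)\qquad(F\in R).
\end{equation}

\section{Generators}\label{sec:gens}

\subsection{Light leaves}
By Proposition \ref{cube} there is one light leaf $D^\nu_\la\colon B_\la\to B_\nu$ for each $\la\in C(\nu)$. We recall its construction, starting from $D^\omega_\omega=\one_\omega$. Let $s$ be a descent of $\nu$, and put $\nu'=s\nu$. The set $C(\nu)$ is a union of pairs $\la_0<\la_1=s\la_0$, and exactly one member of each pair lies in $C(\nu')$. We set
\begin{equation}\label{LL}
D^\nu_{\la_1}=\begin{cases}D^{\nu'}_{\la_0}\otimes\one_s&\text{if }\la_0\in C(\nu'),\\[2pt] \widehat{D^{\nu'}_{\la_1}}&\text{if }\la_1\in C(\nu'),\end{cases}
\qquad\qquad D^\nu_{\la_0}=D^\nu_{\la_1}\eta.
\end{equation}
The result is independent of $s$. Indeed, two descents $s,s'$ commute. Performing the last two steps in either order attaches the same $s$-coloured and $s'$-coloured graphs to the same light leaf, and these two graphs slide through one another. We put $D^\la_\nu=(D^\nu_\la)^*$ and note that $D^\nu_\nu=\one_\nu$.

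Our one substantial input is the anti-spherical double leaves theorem \cite[Theorem 5.3]{LW22}; for integral coefficients see also \cite[Section 4]{Haz26}. Its hypotheses, linear independence of the simple roots and the parabolic property, hold for our realisation. In the present notation it reads as follows.

\begin{thm}\label{basis}
The algebra $\HH$ is free over $\OO[t]$, with graded cellular basis
\[\{D^\nu_\la D^\la_\mu\mid\mu,\nu\in\PP,\ \la\in C(\mu)\cap C(\nu)\}\]
with respect to $*$ and the Bruhat order.
\end{thm}

The cell module $\Delta(\la)$ is the quotient of $\HH\one_\la$ by the span of the morphisms factoring through weights less than $\la$. It has a basis $\{u_\mu\mid\la\in C(\mu)\}$, where $u_\mu$ is the image of $D^\mu_\la$. A polynomial in the rightmost region defines a central element of $\HH$. Forcing it to the left across $B_\la$, modulo lower terms, shows that
\begin{equation}\label{central}
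m_\beta\beta^\vee\text{ acts on }\Delta(\la)\text{ as the scalar }m_\beta\pr\la\beta\,t.
\end{equation}

\subsection{Multiplying light leaves}
For a cup $\ga$ we define
\[c_\ga=\begin{cases}(-1)^{(\hgt\ga-1)/2}\,m_\ga&\text{if $\ga$ is odd},\\(-1)^{(\hgt\ga)/2}\,m&\text{if $\ga$ is even}.\end{cases}\]
In setting (S) this is a sign. The next result says that the light leaf of any cup behaves like a spot.

\begin{prop}\label{spot}
Let $\ga\in\un\nu$, $\mu=\nu+\ga$ and $\la\in C(\mu)$. Then:
\begin{itemize}
\item[(a)] if $\pr\la\ga=1$, then $D^\nu_\mu D^\mu_\la=D^\nu_\la$;
\item[(b)] if $\pr\la\ga=-1$, then $D^\mu_\nu D^\nu_\la=D^\mu_\la$;
\item[(c)] $D^\mu_\nu D^\nu_\mu=\one_\mu\otimes c_\ga(\ga^\vee)^{d(\ga)}$.
\end{itemize}
\end{prop}

\begin{proof}
We induct on the length of $\nu$, using the notation and the three cases of \eqref{cases}. In case (1) we have $D^\nu_\mu=\eta$. Then (a) and (b) follow from \eqref{LL}, and (c) is the barbell relation.

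In the other cases $s$ is a descent of $\mu$ and $D^\nu_\mu$ is $s$-linear. Write $\{\la,s\la\}=\{\la_0<\la_1\}$. These two weights have the same pairing with $\ga^\vee$. For $\la_1$, statements (a) and (b) are equalities of $s$-linear maps, and precomposing with $\eta$ gives the statements for $\la_0$. So it suffices to treat either one of $\la_0,\la_1$.

In case (2), put $\mu'=\mu+\alpha$. Then $D^\nu_\mu=D^{\nu'}_{\mu'}\otimes\one_s$. Under the hypothesis of (a) or (b), whichever $\la_i$ lies in $C(\mu')$ also lies in $C(\nu')$, by \eqref{meet}. Take the identity for $\nu'$, $\ga$ and $\la_i$, and apply $-\otimes\one_s$ if $i=0$, or $g\mapsto\widehat g$ if $i=1$. This gives the identity for $\nu$, $\ga$ and $\la_1$. Part (c) follows since $s$ fixes $\ga^\vee$.

In case (3), $D^\nu_\mu=\widehat g$ with $g=D^{\nu'}_\mu$. By induction and (a), $g$ is a product of light leaves of single cups, one for each $\beta\in K$. If $\pr\la\ga=1$, then $\la_1=\nu'+K+T$ with $T\subseteq\un{\nu'}\setminus K$. Applying (a) to each factor of $g$ gives
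\[\epsilon D^\nu_\mu D^\mu_{\la_1}=gD^\mu_{\la_1}=D^{\nu'}_{\la_1}=\epsilon D^\nu_{\la_1},\]
which proves (a) by $s$-linearity. If $\pr\la\ga=-1$, then $\la_0=\nu'+T$ with $T\subseteq\un{\nu'}\setminus K$. Applying (b) to each factor gives
\[D^\mu_\nu D^\nu_{\la_0}=\widehat g^{\,*}\eta D^{\nu'}_{\la_0}=g^*D^{\nu'}_{\la_0}=D^\mu_{\la_0},\]
which proves (b).

For (c), induction gives $g^*g=\one_\mu\otimes F$ with $F=\prod_{\beta\in K}c_\beta(\beta^\vee)^{d(\beta)}$. By \eqref{needle} we must compute $\partial_s(F)$. Lemma \ref{local}(a) provides an odd $\pi\in K$ with $s\pi^\vee=\pi^\vee+\alpha^\vee$. If $K=\{\pi\}$, then $\alpha$ is short, $\pi$ is long and $\ga$ is even, so $\partial_s(F)=-c_\pi=c_\ga$.

Suppose that $K=\{\beta,\pi\}$. Then $|\pi|=|\alpha|$, and by \eqref{root} the cup $\ga=s_\pi s_\alpha\beta$ has the length and parity of $\beta$. Hence $c_\ga=-c_\beta c_\pi/m_\alpha$, and this equals $\partial_s(F)$ if $\beta$ is even. If $\beta$ is odd, put $k=-\pr\alpha\beta$. Then
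\[\partial_s(F)=c_\beta c_\pi\,\frac{\beta^\vee\pi^\vee-(\beta^\vee+k\alpha^\vee)(\pi^\vee+\alpha^\vee)}{m_\alpha\alpha^\vee}=c_\ga(\beta^\vee+k\alpha^\vee+k\pi^\vee)=c_\ga\ga^\vee.\qedhere\]
\end{proof}

We call the elements $D^\nu_{\nu+\ga}$ and $D^{\nu+\ga}_\nu$, for $\ga\in\un\nu$, the {\sf arrows}.

\begin{cor}\label{generate}
If $\ga\in T\subseteq\un\nu$ and $\ga^+\notin T$, then $D^\nu_{\nu+T}=D^\nu_{\nu+\ga}D^{\nu+\ga}_{\nu+T}$. Consequently $D^\nu_{\nu+T}$ is a product of $|T|$ arrows and has degree $\sum_{\ga\in T}d(\ga)$. The arrows and the idempotents $\one_\mu$ generate $\HH$.
\end{cor}

\begin{proof}
We have $T\setminus\{\ga\}\subseteq\un{\nu+\ga}$, so Proposition \ref{spot}(a) applies. Any $\ga\in T$ of greatest height satisfies the hypothesis. The degree of an arrow is read from Proposition \ref{spot}(c), whose right-hand side is non-zero by \eqref{central}.
\end{proof}

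\begin{cor}\label{action}
Let $\ga\in\un\nu$ and $\mu=\nu+\ga$. The two arrows between $\mu$ and $\nu$ act as zero on $\Delta(\la)$ unless $\la\in C(\mu)\cap C(\nu)$. In that case
\[
\begin{array}{lll}
D^\nu_\mu u_\mu=u_\nu,&\quad D^\mu_\nu u_\nu=c_\ga t^{d(\ga)}u_\mu&\quad\text{if }\pr\la\ga=1,\\[3pt]
D^\nu_\mu u_\mu=c_\ga(-t)^{d(\ga)}u_\nu,&\quad D^\mu_\nu u_\nu=u_\mu&\quad\text{if }\pr\la\ga=-1.
\end{array}
\]
\end{cor}

\begin{proof}
The coefficients equal to $1$ come from Proposition \ref{spot}(a) and (b). The product of the two coefficients in each row is given by Proposition \ref{spot}(c) and \eqref{central}.
\end{proof}

\begin{cor}\label{faithful}
Let $0\neq a\in\HH$, and let $\la$ be maximal such that some basis element $D^\nu_\la D^\la_\mu$ occurs in $a$. Then $a\Delta(\la)\neq0$. In particular $\bigoplus_\la\Delta(\la)$ is faithful.
\end{cor}

\begin{proof}
A morphism factoring through $\xi$ kills $\Delta(\la)$ unless $\la\leq\xi$. By the two previous corollaries, $D^\nu_\la D^\la_\mu$ acts on $\Delta(\la)$ as a non-zero multiple of the matrix unit $u_\mu\mapsto u_\nu$. Finally, $\OO[t]$ is a domain.
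\end{proof}

\subsection{The presentation of $\HH_\PP$}
For $\ga\in\un\nu$ we introduce the abbreviations
\[
Y^\nu_\ga=c_\ga^{-1}D^\nu_{\nu+\ga}D^{\nu+\ga}_\nu,\qquad
X^\nu_\ga=\begin{cases}X^\nu_{\ga^+}+Y^\nu_\ga&\text{if $\ga$ is odd},\\X^\nu_{\ga^+}+Y^\nu_\ga(t-2X^\nu_{\ga^+})&\text{if $\ga$ is even}.\end{cases}
\]
A symbol indexed by a cup which does not exist is zero. In setting (S), $X^\nu_\ga$ is simply a signed sum of loops, one for $\ga$ and one for each of its ancestors.

\begin{thm}\label{main}
The algebra $\HH_\PP$ is the associative $\OO[t]$-algebra generated by the elements $\one_\nu$, $D^\nu_{\nu+\ga}$, $D^{\nu+\ga}_\nu$, for $\nu\in\PP$ and $\ga\in\un\nu$, subject to the relations below and their duals. Throughout, $\mu=\nu+\ga$ and $J$ is the set of cups adjacent to $\ga$.

\smallskip\noindent{\bf The idempotent relations:}
\begin{equation}\label{idem}
\one_\nu\one_\xi=\delta_{\nu,\xi}\one_\nu,\qquad\textstyle\sum_\nu\one_\nu=1,\qquad\one_\nu D^\nu_\mu\one_\mu=D^\nu_\mu.
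\end{equation}
{\bf The self-dual relation:}
\begin{equation}\label{self}
D^\mu_\nu D^\nu_\mu=\begin{cases}c_\ga\big(t\one_\mu+\sum_{\beta\in J}\pr\beta\ga X^\mu_\beta\big)&\text{if $\ga$ is odd},\\c_\ga\one_\mu&\text{if $\ga$ is even}.\end{cases}
\end{equation}
{\bf The commuting relations:} if $\ga,\delta\in\un\nu$ commute, then
\begin{equation}\label{comm}
D^\nu_\mu D^\mu_{\mu+\delta}=D^\nu_{\nu+\delta}D^{\nu+\delta}_{\mu+\delta},\qquad
D^\mu_\nu D^\nu_{\nu+\delta}=D^\mu_{\mu+\delta}D^{\mu+\delta}_{\nu+\delta}.
\end{equation}
For the last two relations let $\beta\in J$, with $\kappa$, $\la$ and $\theta$ as in Definition \ref{pairs} and Lemma \ref{local}. We read $D^\la_\la$ as $\one_\la$.

\smallskip\noindent{\bf The non-commuting relation:} if $(\ga,\beta)$ is not null, then
\begin{equation}\label{noncomm}
D^\mu_\nu D^\nu_\la=D^\mu_\kappa D^\kappa_\la.
\end{equation}
{\bf The adjacency relation:} writing $G=D^\nu_\la D^\la_\kappa$, we have, according to the type of $(\ga,\beta)$,
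\begin{equation}\label{adj}
D^\nu_\mu D^\mu_\kappa=\begin{cases}
0&\text{null},\\
(-1)^{\hgt(\ga^+-\beta)/2}\,G&\text{ordinary},\\
c_\theta\big(Y^\nu_{\ga^{++}}G+G\,(Y^\kappa_\theta+2X^\kappa_{\theta^+}-t)\big)&\text{exceptional, $\theta$ odd},\\
c_\theta\big(G-Y^\nu_{\ga^{++}}G-GY^\kappa_\theta+2Y^\nu_{\ga^{++}}GY^\kappa_\theta\big)&\text{exceptional, $\theta$ even}.
\end{cases}
\end{equation}
\end{thm}

\begin{rmk}\label{integral}
After expansion, all coefficients lie in $\OO[t]$. This is clear in setting (S). In the other settings $mY$ has coefficients in $\OO$, and the recursion shows that $mX$ and $2X=(2/m)\,mX$ have coefficients in $\OO[t]$. Together with Lemma \ref{local}(c), this deals with \eqref{adj}. In \eqref{self}, $m$ divides $c_\ga\pr\beta\ga$ unless we are in setting (C) with $\ga$ and $\beta$ short. There $\sum_{\beta\in J}X^\mu_\beta=Y^\mu_\pi+2X^\mu_{\pi^+}$, where $\pi$ is a short simple root.
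\end{rmk}

\begin{rmk}
Example \ref{typeD} translates these relations, at $t=0$, into those of \cite{Mil26a}. The coefficients $2$ in the self-dual relations there come from cups which occur in $X^\mu_\beta$ for both $\beta\in J$. In that case the hypothesis $\sqrt{-1}\in\Bbbk$ could also be removed by faithfully flat descent from $\ZZ[\sqrt{-1}]$. The substance of Theorem \ref{main} is its range of types and the deformation.
\end{rmk}

\section{Faces}\label{sec:faces}

To see that our list of relations is complete, we need to understand the right ideals generated by arrows. The argument is modelled on the Koszul filtrations of Conca, Trung and Valla \cite{CTV01}.

\begin{lem}\label{triple}
Let $\ga\in\un\nu$, $\mu=\nu+\ga$, $\beta\in J$ and $\kappa=\mu+\beta$. If $\xi\in C(\nu)\cap C(\mu)\cap C(\kappa)$, then $(\ga,\beta)$ is not null and $\xi\in C(\nu+\ga^+)$.
\end{lem}

\begin{proof}
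Write $\xi=\mu+T$ with $T\subseteq\un\mu$. By \eqref{meet}, $T$ contains exactly one of $\beta,\beta^+$. Also, either $T\cap J=\emptyset$, or $\ga^+$ exists and $J\subseteq T$. Hence $\beta^+\notin J$.

In settings (B) and (C) we therefore have $\beta^+=\ga^{++}$. If $T\cap J=\emptyset$, then $\ga^{++}$ exists and lies in $T$, and $\xi=\nu+\ga+T$. If $J\subseteq T$, then $\ga^{++}\notin T$ and $\xi=\nu+\ga^++(T\setminus J)$. In both cases \eqref{meet} gives the claim.

In setting (S), the product $D^\nu_\mu D^\mu_\kappa$ has degree $2$ and acts non-trivially on $\Delta(\xi)$. So some basis element $D^\nu_\zeta D^\zeta_\kappa$ of degree at most $2$ acts non-trivially, and then $\xi\in C(\zeta)$. We have $\zeta\neq\nu$ since $\kappa<\nu$, and $\zeta\neq\kappa$ since $(\kappa,\ga)=0$. Thus $\zeta=\nu+\delta=\kappa+\rho$ for cups $\delta\in\un\nu$ and $\rho\in\un\kappa$, so that $\delta=\ga+\beta+\rho$. If $\delta$ were not the parent of $\ga$, it would lie in $\un\mu\setminus J$ and be orthogonal to $\ga$ and $\beta$. This would give $|\rho|^2=|\delta|^2+|\ga+\beta|^2=4$, which is absurd. So $\delta=\ga^+$.
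\end{proof}

\begin{defn}
A subset $F\subseteq\un\nu$ is {\sf closed} in $\nu$ if $\delta^+\in F$ implies $\delta\in F$ for all $\delta\in\un\nu$. For such $F$ we define right $\HH$-modules
\[N(\nu,F)=\sum_{\delta\in\un\nu\setminus F}D^\nu_{\nu+\delta}\HH,\qquad M(\nu,F)=\one_\nu\HH/N(\nu,F).\]
\end{defn}

\begin{lem}\label{closed}
Let $F$ be closed in $\nu$, and let $\ga\in F$ with $\ga^+\notin F$. Then $F'=F\setminus\{\ga\}$ is closed both in $\nu$ and in $\mu=\nu+\ga$.
\end{lem}

\begin{proof}
The claim for $\nu$ is clear, and $F'\subseteq\un\mu\setminus J$. Suppose that $\beta\in\un\mu$ has parent $\pi\in F'$ in $\mu$. Then $\xi=\mu+\pi=\nu+\ga+\pi$ lies in $C(\nu)\cap C(\mu)\cap C(\mu+\beta)$.

If $\beta\in J$, then $\xi\in C(\nu+\ga^+)$ by Lemma \ref{triple}. By \eqref{meet}, one of $\ga^+,\ga^{++}$ lies in $\{\ga,\pi\}\subseteq F$. So $\ga^+\in F$, a contradiction.

Hence $\beta\in\un\nu\setminus\{\ga,\ga^+\}$. It suffices to show that its parent in $\nu$ is $\ga$ or $\pi$. If it is not $\ga$, then $\beta$ and $\ga$ commute, and $\xi\in E_\ga C(\mu+\beta)=C(\nu+\beta)$. By \eqref{meet}, the parent is then $\pi$.
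\end{proof}

\begin{prop}\label{faces}
Let $F$ be closed in $\nu$.
\begin{itemize}
\item[(a)] The module $N(\nu,F)$ is spanned by the basis elements $D^\nu_{\nu+T}D^{\nu+T}_\xi$ with $T\not\subseteq F$. It is the annihilator in $\one_\nu\HH$ of $\bigoplus_{T\subseteq F}\Delta(\nu+T)$.
\item[(b)] With $\ga$, $\mu$ and $F'$ as in Lemma \ref{closed}, we have
\[\{a\in\one_\mu\HH\mid D^\nu_\mu a\in N(\nu,F)\}=N(\mu,F').\]
Hence left multiplication by $D^\nu_\mu$ gives an exact sequence
\begin{equation}\label{ses}
0\to M(\mu,F')\langle d(\ga)\rangle\to M(\nu,F)\to M(\nu,F')\to0.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(a) If $T\not\subseteq F$, choose $\delta\in T\setminus F$ of greatest height. Then $\delta^+\notin T$, so the span lies in $N(\nu,F)$ by Corollary \ref{generate}. If $T\subseteq F$ and $\delta\notin F$, then $T$ contains neither $\delta$ nor $\delta^+$, so $\nu+T\notin C(\nu+\delta)$. Thus $N(\nu,F)$ lies in the annihilator. By Corollary \ref{faithful}, no non-zero combination of the remaining basis elements lies in the annihilator.

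(b) Let $T\subseteq F$. Then $\nu+T\in C(\mu)$ if and only if $\ga\in T$, and in that case $D^\nu_\mu$ is injective on $\one_\mu\Delta(\nu+T)$. By (a), $D^\nu_\mu a\in N(\nu,F)$ if and only if $a$ kills $\Delta(\mu+T')$ for all $T'\subseteq F'$. Now apply Lemma \ref{closed} and (a) to $\mu$.
\end{proof}

\section{The presentation and relations for $\HH_\PP$}\label{sec:proof}

We now prove Theorem \ref{main}. The idempotent relations are clear. By Corollary \ref{faithful}, the others may be checked on each cell module $\Delta(\xi)$, using Corollary \ref{action}. A path of arrows acts non-trivially on $\Delta(\xi)$ exactly when $\xi$ lies in the cube of every vertex on the path.

For a root $\rho$ put $x_\rho=\frac12(1+\pr\xi\rho)$, and put $x_\rho=0$ if $\rho$ is a cup which does not exist. If $\xi=\mu+T\in C(\mu)$ and $\rho\in\un\mu$, then $x_\rho$ is $1$ for $\rho\in T$ and $0$ otherwise. By \eqref{meet} and Corollary \ref{action},
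\begin{equation}\label{XY}
Y^\mu_\rho u_\mu=\begin{cases}t(x_\rho-x_{\rho^+})u_\mu&\text{if $\rho$ is odd},\\(x_\rho-x_{\rho^+})^2u_\mu&\text{if $\rho$ is even},\end{cases}
\qquad\text{and hence}\qquad X^\mu_\rho u_\mu=tx_\rho u_\mu.
\end{equation}

\smallskip\noindent{\bf Proof of the self-dual relation.}
For even $\ga$ this is Proposition \ref{spot}(c). For odd $\ga$ and $\xi\in C(\mu)$, the left-hand side acts on $u_\mu$ by
\[c_\ga t\pr\xi\ga=c_\ga t\Big(1+\sum_{\beta\in J}\pr\beta\ga x_\beta\Big).\]
By \eqref{XY}, so does the right-hand side.

\smallskip\noindent{\bf Proof of the commuting relations.}
Both sides of the first relation equal $D^\nu_{\mu+\delta}$, by Corollary \ref{generate}. For the second we may assume $\xi\in C(\mu)\cap C(\nu+\delta)$. By Lemma \ref{square}, $\xi$ then lies in all four cubes involved. Each side consists of one step down along $\ga$ and one step up along $\delta$. The scalar by which a step acts depends only on $\xi$, the root and the direction, so the two sides agree.

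\smallskip\noindent{\bf Proof of the non-commuting relation.}
We have $\la\in C(\mu)$ and $\pr\la\ga=-1$. So both sides equal $D^\mu_\la$, by Proposition \ref{spot}(b) and Corollary \ref{generate}.

\smallskip\noindent{\bf Proof of the adjacency relation.}
The left-hand side acts non-trivially exactly for $\xi\in U=C(\nu)\cap C(\mu)\cap C(\kappa)$. For a null pair, $U$ is empty by Lemma \ref{triple}. Otherwise $G$ acts non-trivially exactly for $\xi\in U'=C(\nu)\cap C(\la)\cap C(\kappa)$, and Lemma \ref{triple} and \eqref{meet} give
\[U=\{\xi\in U'\mid(\xi,\beta)\neq0\}.\]
Let $\xi\in U$ and put $\sigma=\pr\xi\beta=\pm1$. Then $\xi$ pairs to $\sigma$ with the coroots of $\beta'$ and $\ga^+$, and to $-\sigma$ with $\ga^\vee$. The two paths therefore act by the following scalars, where the entry involving $\beta'$ is $1$ if $J=\{\beta\}$.
\[
\begin{array}{c|c|c}
&D^\nu_\mu D^\mu_\kappa&G\\\hline
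\sigma=1&c_\ga(-t)^{d(\ga)}&c_{\beta'}t^{d(\beta')}\\
\sigma=-1&c_\beta(-t)^{d(\beta)}&c_{\ga^+}(-t)^{d(\ga^+)}
\end{array}
\]

Suppose that the pair is ordinary. By Lemma \ref{local}(b), the ratios in the two rows are $-c_\ga/c_{\beta'}$ and $c_\beta/c_{\ga^+}$, and both equal $(-1)^{\hgt(\ga+\beta')/2}$. Moreover $U=U'$, because for $\xi\in U'$ we have
\[2(\xi,\beta)=2(\xi,\ga^+-\ga-\beta')=\pm|\ga^+|^2\pm|\ga|^2\pm|\beta'|^2\neq0.\]
This proves the relation.

Suppose that the pair is exceptional. Comparing heights by means of Lemma \ref{local}(c) gives $c_\beta/c_{\ga^+}=(-1)^{d(\theta)}c_\theta$. If $J=\{\beta\}$ then $\ga=\theta$, and otherwise $c_\ga/c_{\beta'}=-(-1)^{d(\theta)}c_\theta$. So the ratio in each row is $c_\theta(-\sigma t)^{d(\theta)}$.

Now let $\xi\in U'$, and put $a=x_\theta$, $b=x_{\ga^{++}}$ and $e=x_{\theta^+}=x_{\ga^{+++}}$. These numbers lie in $\{0,1\}$. By \eqref{meet} we have $x_{\ga^+}=1-b$, so $-\pr\xi\beta=x_\theta-x_{\ga^+}=a+b-1$. Hence on all of $U'$ the left-hand side acts as $c_\theta t(a+b-1)G$ if $\theta$ is odd, and as $c_\theta(a+b-1)^2G$ if $\theta$ is even. By \eqref{XY}, the two relations reduce to the identities
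\begin{align*}
a+b-1&=(b-e)+(a-e)+2e-1,\\
(a+b-1)^2&=1-(b-e)^2-(a-e)^2+2(b-e)^2(a-e)^2,
\end{align*}
which hold for all $a,b,e\in\{0,1\}$.

\smallskip\noindent{\bf Completeness of relations.}
Let $\cA=\cA_\PP$ be the algebra defined by the presentation. By the above and Corollary \ref{generate}, there is a surjection $p\colon\cA\to\HH$. We prove that it is injective by induction on $|\PP|$, the case $\PP=\{\omega\}$ being trivial. Let $\nu\in\PP$ be maximal, and put $\PP'=\PP\setminus\{\nu\}$ and $f=1-\one_\nu$.

\smallskip\emph{Step 1: $p$ is injective on $f\cA f$.}
The relations attached to a weight involve only that weight and smaller ones, so there is a homomorphism $\cA_{\PP'}\to f\cA f$. A path in $f\cA f$ can visit $\nu$ only through a subpath $D^{\nu+\ga}_\nu D^\nu_{\nu+\delta}$. The relations \eqref{self}, \eqref{comm}, \eqref{noncomm} and their duals rewrite every such subpath inside $\PP'$. So the homomorphism is onto. Its composite with $p$ is injective by induction.

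\smallskip\emph{Step 2: $p$ is injective on $\one_\nu\cA f$.}
List the cups $\ga_1,\dots,\ga_k$ of $\nu$ by weakly decreasing height. Each set $F_i=\{\ga_i,\dots,\ga_k\}$ is closed, and $\ga_i^+\notin F_i$. Put $N_i=\sum_{j<i}D^\nu_{\nu+\ga_j}\cA f$. Then $N_1=0$, $N_{k+1}=\one_\nu\cA f$ and $p(N_i)\subseteq N(\nu,F_i)$. It suffices to show that $N_{i+1}\cap\ker p\subseteq N_i$.

Put $\mu=\nu+\ga_i$, and suppose that $z+D^\nu_\mu a\in\ker p$ with $z\in N_i$ and $a\in\one_\mu\cA f$. Proposition \ref{faces}(b) gives $p(a)\in N(\mu,F_{i+1})f$. By Step 1,
\[a\in\sum_{\beta\in\un\mu\setminus F_{i+1}}D^\mu_{\mu+\beta}\cA f.\]
So it is enough to show that $D^\nu_\mu D^\mu_{\mu+\beta}\in N_i$ for each such $\beta$. If $\beta$ is adjacent to $\ga_i$, this follows from \eqref{adj}: the leftmost arrow of every term on the right belongs to $\ga_i^+$ or $\ga_i^{++}$. Otherwise $\beta=\ga_j$ for some $j<i$. This cup is not the parent of $\ga_i$, since it lies in $\un\mu$. It is not a child of $\ga_i$, by height. So the first relation of \eqref{comm} applies.

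\smallskip\emph{Step 3: the remaining corners.}
By duality, $p$ is injective on $f\cA\one_\nu$. Thus for $\xi\neq\nu$ the bases of Theorem \ref{basis}, with their factorisations, lift to $\one_\nu\cA\one_\xi$ and $\one_\xi\cA\one_\nu$. A product of two such basis elements either is $D^\nu_\xi D^\xi_\nu$ or factors through a weight less than $\xi$. By induction on $\xi$, the corner $\one_\nu\cA\one_\nu$ is spanned by the elements $D^\nu_\xi D^\xi_\nu$, $\xi\in C(\nu)$. Their images in $\HH$ are linearly independent. This completes the proof of Theorem \ref{main}.\qed

\smallskip
By Remark \ref{integral}, the presentation can be tensored with any commutative $\OO[t]$-algebra. In setting (S) the arrows have degree $1$, and at $t=0$ the relations \eqref{self}--\eqref{adj} are linear combinations of paths of length two. Over a field the arrows then form a basis of $\operatorname{rad}\HH/\operatorname{rad}^2\HH$. This proves Theorem A.

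\section{Structure of cell modules}\label{sec:cell}

\begin{thm}\label{koszul}
In setting \textup{(S)}, each $M(\nu,F)$ has a finite resolution whose $i$th term is a direct sum of modules $\one_\xi\HH\langle i\rangle$. In particular this holds for the cell modules. Over any field, at $t=0$, the algebra $\HH_\PP$ is standard Koszul and Koszul.
\end{thm}

\begin{proof}
We use induction on the length of $\nu$ and downward induction on $|F|$, starting from $M(\nu,\un\nu)=\one_\nu\HH$. Let $F'\neq\un\nu$ be closed, and choose $\ga\in\un\nu\setminus F'$ of least height. Then $F=F'\cup\{\ga\}$ is closed and $\ga^+\notin F$. The first two modules in \eqref{ses} have linear resolutions, starting in degrees $1$ and $0$. The mapping cone is a linear resolution of $M(\nu,F')$.

By Proposition \ref{faces}(a), $M(\nu,\emptyset)$ is the right cell module, and $*$ gives the left one. All these modules are free over $\ZZ[t]$, so the resolutions remain exact after specialisation. Over a field the algebra is quasi-hereditary, since each cell contains an idempotent. Finally, a quasi-hereditary algebra whose left and right standard modules have linear projective resolutions is Koszul \cite{ADL03}.
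\end{proof}

The last result completes the proof of Theorem B. It also covers the cominuscule categories in characteristic $2$.

\begin{thm}\label{lattice}
Specialise $\HH_\PP$ to a field $\Bbbk$ with $t=0$, and with $m=0$ in settings \textup{(B)} and \textup{(C)}.
\begin{itemize}
\item[(a)] The algebra is basic. Its Ext-quiver is obtained from our quiver by deleting the two arrows between $\mu$ and $\kappa$ for each exceptional pair with $|J|=1$.
\item[(b)] Form a directed graph on $\{\nu\in\PP\mid\la\in C(\nu)\}$ as follows. Whenever $\nu$ and $\mu=\nu+\ga$ are both vertices, with $\ga\in\un\nu$, draw $\mu\to\nu$ if $\pr\la\ga=1$, and $\nu\to\mu$ if $\pr\la\ga=-1$. The submodules of $\Delta(\la)$ are exactly the spans of the sets $\{u_\nu\mid\nu\in V\}$ with $V$ closed under outgoing edges.
\end{itemize}
\end{thm}

\begin{proof}
(a) The relations \eqref{self}--\eqref{adj} now have no terms of path length zero, so the quotient by the arrows is $\Bbbk^\PP$. A cellular algebra has at most one simple module for each cell. Hence the algebra is basic and the arrows generate its radical. The only terms of path length one occur in \eqref{noncomm} with $|J|=1$, and in its dual.

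(b) Each $\one_\nu\Delta(\la)$ has dimension at most one, so every submodule is spanned by basis vectors. All the scalars $c_\ga(\pm t)^{d(\ga)}$ in Corollary \ref{action} vanish, and the claim follows.
\end{proof}

\begin{rmk}\label{sharp}
The restriction to simply-laced types in the last sentence of Theorem A is necessary. Take $n=2$ in setting (B), with $t=m=0$ as above, and number the four weights $0,1,2,3$ by length. Then $C(1)=\{0,1\}$, $C(2)=\{1,2\}$ and $C(3)=\{0,1,2,3\}$, and the Ext-quiver is
\[0\rightleftarrows1\rightleftarrows3\rightleftarrows2.\]
Every path from $0$ to $3$ contains $0\to1\to3$, and every path from $1$ to $2$ contains $1\to3\to2$. These are the only paths of length two with their endpoints. Since $\one_3\HH\one_0$ and $\one_2\HH\one_1$ are non-zero, neither path can occur in a quadratic relation. In a quadratic algebra the path $0\to1\to3\to2$ would therefore be non-zero. But $\one_2\HH\one_0=0$, so this algebra is not quadratic.
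\end{rmk}

\end{document}
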